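\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Existence of the antiferromagnetic $C=1$ phase in the easy-axis Haldane-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the repulsive Haldane-Hubbard model with a nearest-neighbour Ising exchange has a quantum Hall phase with Chern number $C=1$ and spontaneous antiferromagnetic order. The exchange may have any positive strength, provided that the hopping between the sublattices is small enough, and the result is uniform in the Hubbard repulsion as it tends to infinity. On every large torus there are two N\'eel-ordered ground states, each with $C=1$, below a gap that stays open in the thermodynamic limit. We also construct the neighbouring $C=0$ Mott insulator and locate the boundary between the two phases. The spin-isotropic model is not covered.
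\end{abstract}

\maketitle

Two equivalent species of free fermions contribute equally to the Hall conductance, so their total Chern number is even. A strong repulsion might change this by making the species inequivalent spontaneously. Such a state is hard to establish, since it is close neither to the noninteracting limit nor to a classical configuration.

The standard setting for this question is the Haldane model \cite{Haldane}, which has been realized with cold atoms \cite{Jotzu}, with a Hubbard repulsion $U$ and a sublattice potential $\Delta_{AB}$. Mean-field theory gives an antiferromagnet with $C=1$ between the band and Mott insulators \cite{He2011,Prychynenko}. Vanhala \emph{et al.} \cite{Vanhala} found this phase near $\Delta_{AB}=U/2$ up to very large $U$, using dynamical mean-field theory and the diagonalization of a 16-site cluster. Later support came from diagrammatic Monte Carlo \cite{Tupitsyn}, further diagonalization \cite{Yuan} and the density matrix renormalization group on thin cylinders \cite{He2024}, although the phase diagrams disagree in several respects. Related states are reported in disordered and time-reversal-symmetric models \cite{Uria,Wang}. This evidence is numerical or rests on approximations.

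The rigorous results concern other regimes. Giuliani \emph{et al.} \cite{Giuliani} constructed the phase diagram at weak coupling and excluded $C=1$ there. Stability theorems for free fermions \cite{Hastings,DeRoeck} require weak interactions, and quantum Pirogov-Sinai theory \cite{Datta} expands around classical states, which have $C=0$. Exact ferromagnetic ground states are known in flat topological bands \cite{Katsura,Neupert}, where the order parameter is conserved. To our knowledge, a spontaneously antiferromagnetic Chern insulator has not been established in a model of the Haldane-Hubbard type.

In this Letter we prove that the phase exists in the thermodynamic limit, for all sufficiently large $U$. We give the spins an easy axis through an Ising exchange $J$, a way of lowering the spin symmetry in the spirit of a suggestion in \cite{Vanhala}. The two spin components remain exactly equivalent, so the order must still arise spontaneously. Every $J>0$ is allowed. In return the hopping $t$ between the sublattices has to be small compared with $J$ and with the hopping $t'$ within them, whereas the main results of \cite{Vanhala} are for $J=0$ and $t'=0.2t$.

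The Hamiltonian on a honeycomb torus of $L\times L$ unit cells is $H=H_k+H_l+H_J$, with
\begin{align}
H_k&=t\sum_{\langle ij\rangle,\sigma}c^\dagger_{i\sigma}c_{j\sigma}+t'\sum_{\langle\langle ij\rangle\rangle,\sigma}e^{i\phi_{ij}}c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.},\\
H_l&=U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)+\Delta_{AB}\sum_i\sgn(i)\,n_i,\\
H_J&=J\sum_{\langle ij\rangle}\big[S^z_iS^z_j-\tfrac14(n_i-1)(n_j-1)\big].
\end{align}
Each bond is counted once, $\sgn(i)=\pm1$ on the sublattices $A$ and $B$, and $\phi_{ij}=\pm\pi/2$ are Haldane's phases. The term $H_J$ is the usual exchange of the $t$-$J_z$ model. We set $t'=1$ and define the detuning
\begin{equation}
\delta=\Delta_{AB}-\tfrac12U-\tfrac34J+3\sqrt3 .
\end{equation}
The spin flip $F$, which exchanges $\uparrow$ and $\downarrow$, commutes with $H$ and reverses the staggered moment $m_i=\sgn(i)(n_{i\uparrow}-n_{i\downarrow})$.

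The Chern number is that of the many-body state over the torus of boundary twists $(\theta_1,\theta_2)$. It equals the twist-averaged Hall conductance in units of $e^2/h$ \cite{Niu}. We fix its sign so that $C=2$ at $U=J=\Delta_{AB}=0$. The symbols $O(L^{-\infty})$ and $O(t^\infty)$ denote quantities smaller than any power. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For every $J>0$ there are $t_0,c>0$ with the following property. Let}
\begin{equation}
0<t<t_0,\qquad U\ge t^{-4},\qquad t^2|\ln t|^{14}\le|\delta|\le t, \label{range}
\end{equation}
\emph{and let $L\ge L_0(t,J)$. Then, for all twists:}

(i) \emph{The even and odd sectors of $F$ in the full Fock space have unique ground states $\Psi_e$ and $\Psi_o$. Both are half filled, their energies differ by $O(L^{-\infty})$, and all other levels lie at least $ct\sqrt{|\delta|}$ higher.}

(ii) \emph{Both states have $\langle m_im_j\rangle\ge0.9$ for all $i,j$. With suitable phases, the states $(\Psi_e\pm\Psi_o)/\sqrt2$ have $\pm\langle m_i\rangle\ge0.9$.}

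(iii) \emph{Each of $\Psi_e,\Psi_o$ has $C=1$ if $\delta>0$ and $C=0$ if $\delta<0$.}
\medskip

The mechanism is as follows. Near $\Delta_{AB}=U/2$ the cheap charge excitations of a N\'eel state are empty $A$ sites and doubly occupied $B$ sites \cite{Samanta}. The hopping $t'$ moves them without disturbing the spins, and at $\delta=0$ their bands start to fill at a Dirac point. The hopping $t$ creates them in pairs with a $p+ip$ form factor, which produces a Chern insulator \cite{Hu}. Only one spin component takes part, as in the trial state of \cite{Vanhala}. The difficulty is that the same hopping converts two carriers into two reversed spins, with an amplitude $t$ that is much larger than the gap.

The proof first separates the carriers from the spins. It then bounds the energy of spin defects from below, and shows that the conversion is weak on the scale of the coherence length $1/t$. Below, $c>0$ and the constants implied by $\lesssim$ depend only on $J$, and $\asymp$ denotes a two-sided bound. The twists can be gauged away locally and merely shift the momentum grid, so all estimates are uniform in them.

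We begin by setting $a_{i\sigma}=c_{i\sigma}$ on $A$ and $a_{i\sigma}=c^\dagger_{i\sigma}$ on $B$. The nearest-neighbour hopping becomes $t(a^\dagger_{i\sigma}a^\dagger_{j\sigma}+\mathrm{h.c.})$, with $i\in A$. With $\rho_{i\sigma}=a^\dagger_{i\sigma}a_{i\sigma}$, and up to a constant,
\begin{equation}
H_l+H_J=(\delta-3\sqrt3)\sum_{i,\sigma}\rho_{i\sigma}+U\sum_i\rho_{i\uparrow}\rho_{i\downarrow}+\frac J2\sum_{\langle ij\rangle}(\rho_{i\uparrow}\rho_{j\downarrow}+\rho_{i\downarrow}\rho_{j\uparrow}).
\end{equation}
A site with one $a$ particle is in a state $\ket\pm$ with $m_i=\pm1$. We call a site with none a vacancy and a site with two a doublon.

We represent these states by a spinless fermion $f_i$ and a Pauli spin $\tau_i$, as in \cite{Ostlund,Kumar}, and add a flag $\nu_i\in\{0,1\}$. In the basis $\ket{n^f,\tau,\nu}$, the states $\ket\pm$, the vacancy and the doublon are $\ket{0,\pm,0}$, $\ket{1,\rightarrow,0}$ and $\ket{1,\leftarrow,1}$. The arrows stand for $\tau^x=\pm1$, and the four remaining states are unphysical. Then
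\begin{equation}
\begin{split}
a_{i\uparrow}&=f_i^\dagger\ket{\rightarrow,0}\bra{+,0}+f_i\ket{-,0}\bra{\leftarrow,1},\\
a_{i\downarrow}&=f_i^\dagger\ket{\rightarrow,0}\bra{-,0}-f_i\ket{+,0}\bra{\leftarrow,1}.
\end{split}
\end{equation}
We write $\tilde a_{i\sigma}$ for the first term in each line. We have $F=\prod_i\tau^x_i$ and $m_i=\tau^z_i(1-n_i^f)(1-\nu_i)$, and the charge relative to half filling is $Q=\sum_i\sgn(i)(2\nu_i-n^f_i)$.

Next we align the spin of each vacancy with its surroundings. Fix a radius $r_0$ whose discs contain more than 30 sites, and let $\lambda_i\in\{0,\pm1\}$ be the sign of $\sum_{|j-i|\le r_0}m_j$. If $n^f_i=1$, $\nu_i=0$ and $\lambda_i\ne0$, rotate $\tau_i$ by
\begin{equation}
\ket\rightarrow\mapsto\ket{\lambda_i},\qquad\ket\leftarrow\mapsto\lambda_i\ket{-\lambda_i}.
\end{equation}
These controlled rotations commute with all $m_j$, $n_j^f$ and $\nu_j$, with each other and with $F$. From now on the physical operators, and words such as ``vacancy'', refer to their images under the product of the rotations. The operators still have finite range. The symbols $f_i$, $\tau_i$ and the wall indicator $w_{ij}=(1-\tau_i^z\tau_j^z)/2$ of a nearest-neighbour bond are not transformed.

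For a hexagon $p$, let $T_p$ be the $t'$ hopping of the $\tilde a$ particles around its two inscribed triangles, plus $\sqrt3\sum_{i\in p}n_i^f$. Let $T_p^f$ be the same expression with the single field $f^\dagger$ in place of the two fields $\tilde a_\sigma$, and put
\begin{equation}
H_f=\sum_pT_p^f-\delta\sum_in_i^f+t\sum_{\langle ij\rangle}(f_if_j+\mathrm{h.c.}).
\end{equation}
Each site lies in three hexagons. Up to a constant, $H$ is therefore the restriction to the physical states of
\begin{equation}
H=H_f+\sum_p(T_p-T_p^f)+Z+U\sum_i\nu_i+V_t+V_d . \label{split}
\end{equation}
Here $Z=\frac J2\sum u_{ij}+\sum o_i$, where $u_{ij}$ projects on $m_im_j=-1$ and $o_i$ projects on all states other than $\ket\pm$ and the vacancy. Further,
\[
V_t=t\sum_{\langle ij\rangle}v_{ij},\qquad v_{ij}=\sum_\sigma\tilde a^\dagger_{i\sigma}\tilde a^\dagger_{j\sigma}-f_if_j+\mathrm{h.c.}
\]
The remaining terms involve a doublon and form $V_d$. Each of them has norm $\lesssim1$ and vanishes between states with $\nu=0$ on its sites. The operator (\ref{split}) commutes with the projector on the physical states of every site.

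We compare the physical and free terms on concentric patches $\Lambda_p\subset\Lambda'_p\subset\Lambda_p''$, made of all hexagons within fixed distances of $p$. The three radii are chosen large in turn, independently of all couplings. A patch is \emph{good} if it has at most 20 vacancies and its other sites are all $\ket+$ or all $\ket-$. Let $B_p$ and $B_p'$ project on the configurations in which $\Lambda_p$ and $\Lambda_p'$, respectively, are not good. Let $B_p^{(j)}$ project on the states in which $\Lambda_p''$ contains a wall, a raised flag, or at least $j$ fermions $f$.

If $\Lambda_p$ is good, all $\lambda_i$ within distance $r_0$ of $p$ equal the common sign of the patch. This stays true after a hop in $p$, or after two vacancies in $p$ are created or are filled with that sign. Hence
\begin{equation}
T_p-T_p^f=B_p(T_p-T_p^f)B_p,\qquad w_{ij},\,u_{ij},\,o_i,\,\nu_i\le B_p\quad(i,j\in p). \label{good}
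\end{equation}
For the same reason, $v_{ij}$ acts on a good patch only by filling two vacancies with the opposite sign, and the result is not good. Thus
\begin{equation}
|\langle\psi,v_{ij}\psi\rangle|\lesssim\|B_p\psi\|\big(\|B_p\psi\|+\|f_if_j\psi\|\big). \label{v}
\end{equation}
Conversely, if $B_p^{(21)}=0$ then $\lambda_i=\tau^z_i$ throughout $\Lambda'_p$, and every fermion there is a vacancy. Our choice of radii therefore gives
\begin{equation}
B_p\le B_q'\quad(q\subset\Lambda_p),\qquad B_p'\le B_p^{(21)}. \label{nest}
\end{equation}
The operator $T_q$ preserves the goodness of any patch that contains $q$. By (\ref{good}), $T_p^f$ also commutes with $B_p'$.

The first estimate says that a patch which is not good costs energy, however weak the exchange is.

\medskip\noindent\textbf{Lemma 1.} \emph{We have $T_q\ge0$. If $Z_p$ is the part of $Z$ inside $\Lambda_p$, then}
\begin{equation}
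B_p\lesssim\sum_{q\subset\Lambda_p}T_qB_q'+Z_p. \label{local}
\end{equation}

\noindent\emph{Proof.} Consider a triangle with one or two vacancies and $\ket\pm$ on the other sites. Its hopping is $i(W-W^\dagger)$, where the unitary $W$ moves a particle one step around it. The operator $W^3$ restores the vacancy positions, and $W^6=1$. The eigenvalues of the hopping thus lie in $\{0,\pm\sqrt3\}$. If a site has $o_i=1$ the hopping has norm at most 1, and without a vacancy it vanishes. Adding $\sqrt3$ per fermion proves $T_q\ge0$, and shows that two vacancies in one triangle have positive energy.

A zero-energy state of a triangle with one vacancy is a sum of two eigenvectors of $W$ whose eigenvalues are adjacent sixth roots of unity. Each gives equal weight to the three vacancy positions. They have opposite values of $W^3$, so their weights add without interference.

Now let $\psi$ lie in the kernel of $\sum_{q\subset\Lambda_p}T_q+Z_p$, in a sector with fixed numbers of $\ket+$, $\ket-$ and vacancies in $\Lambda_p$. We use a connectivity argument in the spirit of Nagaoka \cite{Nagaoka}. All $o_i$ in the patch vanish on $\psi$. If a pattern of vacancies has nonzero weight in $\psi$, then by the previous paragraph so has every pattern obtained by moving a vacancy within a triangle. Two vacancies on one sublattice could thus be brought into one triangle, which is impossible. So each sublattice has at most one vacancy, and we can move these to the ends of a central bond. The other sites then form a connected graph on which all $u_{ij}$ vanish. They have a common sign, and the sector is good.

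The patch has fixed size, so it follows that $B_p\lesssim\sum_qT_q+Z_p$. Multiplying by $B_p$, which commutes with every term, and using (\ref{nest}) gives (\ref{local}). $\square$
\medskip

We now collect the properties of $H_f$. In terms of the field that equals $f^\dagger$ on $A$ and $f$ on $B$, it is the spinless Haldane model with sublattice potential $\delta-3\sqrt3$. For the spinor $\Phi_k=(f_{B,k},f^\dagger_{A,-k})$ its Bloch matrix and energy are
\begin{equation}
\begin{pmatrix}e(k)-\delta&t\bar\omega(k)\\ t\omega(k)&\delta-e(k)\end{pmatrix},\qquad E(k)=\sqrt{(e-\delta)^2+t^2|\omega|^2}.
\end{equation}
Here $\omega$ is the nearest-neighbour structure factor and $e(k)=3\sqrt3+2\sum_{j=1}^3\sin(k\cdot d_j)$, with three next-nearest-neighbour vectors $d_j$ that sum to zero. The function $e$ vanishes only at one Dirac point. If $q$ denotes the distance from that point, then $e\asymp q^2$, and $|\omega|\asymp q$ for small $q$. Treating the regions $e\le|\delta|/2$ and $e>|\delta|/2$ separately gives
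\begin{equation}
E(k)\gtrsim t\big(q+\sqrt{|\delta|}\big)\ge t(q+t),\qquad\gamma:=\min_kE(k)\gtrsim t\sqrt{|\delta|}. \label{gap}
\end{equation}
A real or complex shift $y$ of the momentum, with $|y|\lesssim1$, changes the matrix by $\lesssim|y|(q+t+|y|)$. For real $y$ this implies
\begin{equation}
E(k+y)\lesssim(1+|y|/t)^2E(k). \label{slow}
\end{equation}
It also implies that $E$, the band projectors $P_\pm$ and the function $\zeta=(e-\delta)/(e+t)$ are bounded and analytic for $|\mathrm{Im}\,k|\le ct$. Their kernels therefore decay as $e^{-ct|i-j|}$.

Let $\cE_f$ be $H_f$ minus its ground state energy. We split $f=\alpha+\beta$, where
\[
\alpha_{B,k}=\zeta(k)(P_+\Phi_k)_1,\qquad\alpha_{A,-k}=\zeta(k)\big[(P_-\Phi_k)_2\big]^\dagger
\]
annihilate the ground state. Since $|\zeta|\le1$ and $e\zeta^2\le|e-\delta|\le E$,
\begin{equation}
\sum_ke(k)\big(\alpha^\dagger_{B,k}\alpha_{B,k}+\alpha^\dagger_{A,-k}\alpha_{A,-k}\big)\le\cE_f,\qquad\sum_i\alpha_i^\dagger\alpha_i\le\cE_f/\gamma. \label{alpha}
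\end{equation}
Both $|1-\zeta|$ and $(P_-)_{11}^{1/2}=(P_+)_{22}^{1/2}$ are $\lesssim t/(e+t)$, and hence so are the Fourier coefficients of $\beta$. The momentum averages of $(e+t)^{-1}$ and $(e+t)^{-2}$ are $\lesssim|\ln t|$ and $\lesssim1/t$. It follows that $\|\beta_i\|^2\lesssim t$ and $|\{\alpha_i,\beta_j\}|\lesssim t|\ln t|$. The identity $f_if_j=f_i\alpha_j-\beta_j\alpha_i+\beta_i\beta_j+\{\alpha_i,\beta_j\}$ then gives
\begin{equation}
\|f_if_j\psi\|\lesssim\|\alpha_i\psi\|+\|\alpha_j\psi\|+t|\ln t|\,\|\psi\|. \label{pair}
\end{equation}

Better bounds hold for \emph{gradients}, that is, linear combinations $g$ of the $f_i$ on one sublattice whose form factor vanishes at the band minimum. For each $p$ we use a fixed finite family of them. It consists of the four operators in the diagonal form $T_p^f=\sum_{g\in p}g^\dagger g$, and of a gradient $f_j-e^{i\vartheta_{ij}}f_i$ for each pair of sites of one sublattice in $\Lambda_p''$. Write $g=g_\alpha+g_\beta$, and define
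\[
D_p=\sum_gg_\alpha^\dagger g_\alpha+\sum_{\Lambda_p''}w_{ij}+\sum_{\Lambda_p''}\nu_i,
\]
where $g$ runs over the whole family. The squared form factors are $\lesssim e$, and those from $T_p^f$ add up to exactly $e$ on each sublattice. Therefore $\|g_\beta\|^2\lesssim t^2|\ln t|$, and by (\ref{alpha})
\begin{equation}
\sum_p\sum_{g\in p}g_\alpha^\dagger g_\alpha\le\cE_f,\qquad\sum_pD_p\lesssim\cE_f+\sum w_{ij}+\sum\nu_i. \label{grad}
\end{equation}

Let $\Pi^{(j)}$ project on at least $j$ fermions in $\Lambda_p''$. We have $g\Pi^{(j)}=\Pi^{(j-1)}g$, and $g_\beta$ adds at most one fermion to the patch. Hence
\begin{equation}
\|g\Pi^{(j)}\psi\|\le\|g_\alpha\psi\|+\|g_\beta\|\,\|\Pi^{(j-2)}\psi\|, \label{shift}
\end{equation}
and the same holds for $B_p^{(j)}$. Among three fermions, two occupy sites $i,i'$ of one sublattice, and $f_if_{i'}=f_ig$ for the corresponding gradient. For $j\ge3$, Eq.~(\ref{shift}) thus gives $\Pi^{(j)}\lesssim D_p+t^2|\ln t|\,\Pi^{(j-2)}$. Nine iterations yield
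\begin{equation}
B_p\le B_p'\le B_p^{(19)}\lesssim D_p+t^{16}. \label{rare}
\end{equation}

We can now bound the interacting Hamiltonian from below. To determine the Chern number later, we do so along the path
\begin{equation}
H(s)=sH+(1-s)\Big(H_f+\sum w_{ij}+U\sum\nu_i\Big),\qquad0\le s\le1,
\end{equation}
which conserves $F$ and $Q$.

\medskip\noindent\textbf{Lemma 2.} \emph{Up to a constant,}
\begin{equation}
H(s)=\mathcal F+c_s\sum w_{ij}+U\sum\nu_i+\sum_p\Xi_p+s(V_t+V_d), \label{positive}
\end{equation}
\emph{where $c_s\asymp1$. The operator $\mathcal F\asymp\cE_f$ is quadratic, conserves the number of quasiparticles of $H_f$, and has a kernel that decays as $e^{-ct|i-j|}$. Each $\Xi_p$ is an even, $F$-invariant polynomial, of bounded degree and with bounded coefficients, in the operators $f,\alpha,\tau,\nu$ near $p$ and their adjoints. It satisfies}
\begin{equation}
0\le\Xi_p\lesssim\sum_{q\ \mathrm{near}\ p}D_q+t^{16}. \label{Xi}
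\end{equation}

\noindent\emph{Proof.} By convexity it suffices to treat $s=1$. For $0<\kappa\le1/2$, Eq.~(\ref{good}) gives
\[
T_p-T_p^f=(1-\kappa)T_pB_p'+\kappa(T_p-T_p^f)-(1-\kappa)T_p^fB_p'.
\]
By Lemma 1, the first terms together with $Z$ sum to at least $c\sum B_p$, with $c$ independent of $\kappa$. The second term is at least $-O(\kappa)B_p$. We fix $\kappa$, depending only on $J$, so small that $\frac c2\sum B_p$ remains. By (\ref{good}) this remainder is $\gtrsim\sum w_{ij}+\sum\nu_i$.

For the third term, $T_p^f$ commutes with $B_p'$ and with $B_p^{(21)}$. Equations (\ref{nest}), (\ref{shift}) and (\ref{rare}) give
\[
T_p^fB_p'\le T_p^fB_p^{(21)}\le\Big(1+\frac\kappa2\Big)\sum_{g\in p}g_\alpha^\dagger g_\alpha+O(t^2|\ln t|)\,(D_p+t^{16}).
\]
Define $\mathcal F$ by subtracting from $\cE_f$ all the terms $g_\alpha^\dagger g_\alpha$ on the right, multiplied by $1-\kappa$ and summed over $p$. Since $(1-\kappa)(1+\kappa/2)\le1-\kappa/2$, Eq.~(\ref{grad}) gives $\frac\kappa4\cE_f\le\mathcal F\le\cE_f$ for small $t$. The walls and flags in $D_p$ are absorbed by the remainder found above.

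Apart from the bound on $\mathcal F$, every inequality used is between polynomials in operators near a single hexagon $p$. Let $\Xi_p\ge0$ be the sum of the differences between their two sides, with the weights with which they were used. This turns the lower bound into the identity (\ref{positive}). Each operator occurring in $\Xi_p$ is bounded by a multiple of the right side of (\ref{Xi}), by (\ref{good}) and (\ref{rare}). $\square$
\medskip

To treat $V_t$ and $V_d$ we pass to the scale of the coherence length. Divide the torus into blocks $z$ of side $\ell=L/M\asymp t^{-1}\ln^2t$, with $M$ even. Put $\mathcal N_z=\cE_f+\gamma+\sum'w_{ij}+U\sum'\nu_i$, where the primed sums cover $z$ and its eight neighbours. A block has $\lesssim\ell^2$ sites, so (\ref{alpha})--(\ref{grad}), (\ref{rare}) and (\ref{Xi}) give
\begin{equation}
\sum_{p\in z}(B_p+\Xi_p)\lesssim\mathcal N_z,\qquad\sum_{\langle ij\rangle\in z}n_i^fn_j^f\lesssim\frac{\cE_f}\gamma+\ln^6t\lesssim\frac{\ln^6t}{\gamma}\,\mathcal N_z. \label{block}
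\end{equation}
We insert these bounds in (\ref{v}) and use the Cauchy-Schwarz inequality. The expectation value of a term of $V_d$ is $\lesssim\sum_i\|\nu_i\psi\|\,\|\psi\|$, summed over its sites, and we treat it in the same way. The parts of $V_t$ and $V_d$ in block $z$ then obey
\begin{equation}
\pm(V_{t,z}+V_{d,z})\lesssim\Big(\frac{t|\ln t|^3}{\sqrt\gamma}+\frac\ell{\sqrt{U\gamma}}\Big)\mathcal N_z\lesssim|\ln t|^{-1/2}\mathcal N_z, \label{small}
\end{equation}
by (\ref{range}) and (\ref{gap}). The perturbation of a whole block is thus small relative to the energy, although its norm is much larger than the gap.

We next replace $\cE_f$ by a sum of independent block energies. A Chern band has no exponentially localized Wannier basis, so we add decoupled auxiliary fermions, following an idea of Hastings \cite{Hastings}. The one-particle space of the quasiparticles is $\mathrm{Ran}\,P_+\oplus\overline{\mathrm{Ran}\,P_-}$. It is the range of a projector $\mathsf P_0$ on the space $\mathfrak K$ of four-component functions of the unit cell. On $\mathfrak K$ we let $E$ act as $E(k)$ on the first two components and as $E(-k)$ on the last two. It commutes with $\mathsf P_0$.

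Choose a smooth function $\chi$ of period 2 that vanishes within $1/4$ of the odd integers and satisfies $\chi(x)^2+\chi(x-1)^2=1$. Consider the four functions $\chi(x_1/\ell-j_1)\chi(x_2/\ell-j_2)$, with $j_1,j_2\in\{0,1\}$. By their Fourier series and (\ref{slow}), multiplication by any of them is bounded in the energy norm $\|E^{1/2}\varphi\|$, uniformly in $t$. Each is a sum of pieces $\chi_z$ supported in windows of side $3\ell/2$ around the blocks. Windows that belong to the same function are $\ell/2$ apart, so $E$ couples them only by $O(t^\infty)\ll\gamma$.

Let $\mathfrak K_z$ consist of the functions supported in window $z$, let $E_z\ge\gamma$ be the compression of $E$ to it, and put $\hat E=\bigoplus E_z$. The map $I\varphi=(\chi_z\varphi)_z$ is an isometry from $\mathfrak K$ to $\bigoplus\mathfrak K_z$. The two facts just noted show that $I$ and $I^\dagger$ are bounded between the energy norms of $E$ and $\hat E$. The projector $\mathsf P=I\mathsf P_0I^\dagger$ is then bounded in the energy norm too, and
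\begin{equation}
I\mathsf P_0EI^\dagger+(1-\mathsf P)\hat E(1-\mathsf P)\asymp\mathsf P\hat E\mathsf P+(1-\mathsf P)\hat E(1-\mathsf P)\asymp\hat E. \label{equiv}
\end{equation}
We identify the quasiparticles with the range of $\mathsf P$. The modes in the range of $1-\mathsf P$ are the auxiliary fermions, and we give them the one-particle Hamiltonian $(1-\mathsf P)\hat E(1-\mathsf P)$. They have a unique gapped ground state and do not couple to $H(s)$, so it suffices to study the combined system.

Each block now has its own fermion modes $\mathfrak K_z$, spins and flags. Let $h_z$ be the second quantization of $E_z$ plus $U\sum_{i\in z}\nu_i$. It has a unique zero-energy state of the fermions and flags, and a gap of at least $\gamma$. The commuting sum
\begin{equation}
\cE=\sum_zh_z+\sum w_{ij}
\end{equation}
has two product ground states $\Omega_\pm$, with all $\tau^z_i=\pm1$.

For an edge-connected set $X$ of blocks, let $\cE_X$ be the sum of the terms inside $X$, let $P_X$ project on its kernel, and put $N_X=\cE_X+\gamma$. Then $\cE_X\ge\gamma P_X^\perp$. We say that an operator \emph{lives on} $X$ if it is even, $F$-invariant, supported in $X$, and commutes with $\tau_i^z$ at the boundary sites of $X$. It then commutes with all other terms of $\cE$. Consequently the norms
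\[
|A|_X=\|N_X^{-1/2}AN_X^{-1/2}\|,\qquad|A|'_X=\max\big(\|A\|,\|N_X^{1/2}AN_X^{-1/2}\|\big)
\]
do not increase when $X$ is enlarged. For a sum $A=\sum A_X$ of such operators we define
\[
\|A\|_{r,\mu}=\max_z\sum_{X\ni z}e^{\mu\,\xi_r(X)}|A_X|_X,\qquad\xi_r(X)=\frac{\mathrm{diam}\,X}r+\frac{|X|}{r^2},
\]
with sizes counted in blocks. We define $\|A\|'_{r,\mu}$ likewise, and omit $\mu$ when it equals 1.

The last ingredient is a variant, for fermions and two ground states, of Yarotsky's theorem on relatively bounded perturbations \cite{Yarotsky}. We prove it at the end.

\medskip\noindent\textbf{Lemma 3.} \emph{For every $b\ge2$ there is $\varepsilon_0(b)>0$ with the following property. Let $H_0$ and $V$ be sums of Hermitian terms as above, and let every term of $H_0$ annihilate $\Omega_\pm$. Assume $H_0\ge\cE/b$, $\|H_0\|_b\le b$ and $\|V\|_b\le\varepsilon\le\varepsilon_0$. Then there is an $F$-invariant unitary $\cU$ such that $\cU^\dagger(H_0+V)\cU=\mathrm{const}+H_*+V_*$, where}
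\begin{equation}
H_*\Omega_\pm=0,\qquad H_*\ge\cE/(2b),\qquad\pm V_*\le O(M^{-\infty})(\cE+\gamma). \label{normal}
\end{equation}
\emph{Moreover, $\|[\cU,O]\|\le4\varepsilon^{1/2}|X|\,\|O\|$ for every $O$ supported in $X$.}
\medskip

To apply the lemma to (\ref{positive}), we expand each $f_i$ and $\alpha_i$ into its components in the blocks. The component at a distance of $d\ge4$ blocks has norm $\lesssim\ell e^{-cd\ln^2t}$. All terms are polynomials of bounded degree, so a monomial whose farthest component is at distance $d$ lives on $\lesssim d$ blocks. The monomials with $d\ge4$ in $\Xi_p$, $V_t$ and $V_d$ thus have total norm $\|\cdot\|_b=O(t^\infty)$, and we put them in $V$.

What remains of the terms of block $z$ lives on a square $X$ of bounded size. We use (\ref{equiv}) and evaluate (\ref{block}) and (\ref{small}) on states with no fermions outside $X$. This shows that the truncated sum $\Xi_z$ of the $\Xi_p$ in the block has $|\Xi_z|_X\lesssim1$. It also shows that the truncated $V_{t,z}+V_{d,z}$ has norm $|\cdot|_X\lesssim|\ln t|^{-1/2}$, and we put this term in $V$.

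Since $D_q\Omega_\pm=0$, Eq.~(\ref{Xi}) gives $\|\Xi_p\Omega_\pm\|\lesssim t^8$. Hence $\Xi_z-P_X^\perp\Xi_zP_X^\perp$ has norm $|\cdot|_X\lesssim\ell^2t^8/\gamma\lesssim t^3$, and it also goes in $V$. The operator $P_X^\perp\Xi_zP_X^\perp\ge-O(t^\infty)\cE_X$ goes in $H_0$.

The rest of $H_0$ consists of the wall and flag energies, $\mathcal F$ and the auxiliary Hamiltonian. By (\ref{equiv}) the last two have a one-particle matrix $\asymp\hat E$. Its parts between nearby blocks therefore have bounded norm $|\cdot|_X$, and those between distant blocks decay as above. Altogether, Lemma 3 applies with $b$ depending only on $J$ and with $\varepsilon\asymp|\ln t|^{-1/2}$, uniformly in $s$, $U$, $\delta$ and the twists.

The theorem now follows. By (\ref{normal}) and the min-max principle, $H(s)$ has one ground state in each sector of $F$, with a splitting $O(L^{-\infty})$ and a gap of at least $\gamma/(3b)$. These states differ from $\cU(\Omega_+\pm\Omega_-)/\sqrt2$ by $O(L^{-\infty})$. We have $\|(m_i\mp1)\Omega_\pm\|\le\|\beta_i\|\lesssim\sqrt t$, and up to $O(t^\infty)$ the operator $m_i$ is supported in a bounded number of blocks. The commutator bound gives
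\begin{equation}
\|(m_i\mp1)\,\cU\Omega_\pm\|\lesssim|\ln t|^{-1/4},
\end{equation}
which implies (ii) for small $t$.

At $s=1$ the projector on the unphysical states of site $i$ commutes with $H$ and $F$, so each ground state is an eigenvector of it. It is bounded by $1-m_i^2$, so the eigenvalue is zero, and both ground states are physical. At $s=0$ they consist of the filled lower band of $H_f$ and a twist-independent state of the spins and flags. There $Q=0$, and the Chern number is that of the Haldane band, which is 1 for $\delta>0$ and 0 for $\delta<0$ \cite{Haldane}. Both integers are constant along the path, because the ground state of each sector is nondegenerate for all $s$ and all twists. Together with (\ref{gap}) this proves (i) and (iii).

Finally, we prove Lemma 3. We use the iterative block diagonalization of Bravyi, Hastings and Michalakis \cite{BHM}, with energy-weighted norms as in \cite{DelVecchio}. Implied constants now depend only on $b$.

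We need two elementary bounds. If $A_X$ is Hermitian and annihilates $\Omega_\pm$, then $A_X=P_X^\perp A_XP_X^\perp$, so $\pm A_X\le2|A_X|_X\cE_X$. A sum of such terms thus obeys
\begin{equation}
\pm A\le2\|A\|_r\,\cE. \label{rel}
\end{equation}
If $S$ has anti-Hermitian terms, then $|[A_X,S_Y]|_{X\cup Y}\le2|A_X|_X|S_Y|'_Y$, and the commutator vanishes unless $X$ and $Y$ overlap. For overlapping sets $\xi_r$ is subadditive, and $|X|\le r^2\xi_r(X)$. Summing over the sets gives $\|[A,S]\|_{r,\mu-\eta}\le(4r^2/e\eta)\|A\|_{r,\mu}\|S\|'_{r,\mu}$. Taking $\eta=1/j$, we find for the $j$-fold commutator
\begin{equation}
\frac1{j!}\big\|[\cdots[A,S],\dots,S]\big\|_r\le\big(4r^2\|S\|'_{r,2}\big)^j\|A\|_{r,2}. \label{ad}
\end{equation}

One step of the iteration starts from $H_0\ge\cE/(2b)$, $\|H_0\|_r\le2b$ and $\|V\|_r\le\varepsilon$. We set aside all terms with $\xi_r(X)>4|\ln\varepsilon|$. Their sum has norm $\|\cdot\|_{r',2}\lesssim\varepsilon^2$ for any $r'\ge4r$. The other terms form $H'$ and $V'$ and have diameter at most $4r|\ln\varepsilon|$. By (\ref{rel}), $\cE/(3b)\le H'\le4b\,\cE$. From each term $V_X$ of $V'$ we subtract its expectation value in $\Omega_+$, which at most doubles its norm.

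The vector $\psi=V_X\Omega_+$ is then orthogonal to $\Omega_\pm$, and $\|\cE^{-1/2}\psi\|\lesssim\sqrt\gamma\,|V_X|_X$. On the complement of $\Omega_\pm$, the operator $G=1-\cE^{-1/2}H'\cE^{-1/2}/(4b)$ satisfies $0\le G\le1-1/(12b^2)$. Choose $n\lesssim|\ln\varepsilon|$ with $\|G^n\|\le\varepsilon$, and put
\[
\varphi_+=-\frac1{4b}\,\cE^{-1/2}\sum_{j=0}^{n-1}G^j\cE^{-1/2}\psi,\qquad\varphi_-=F\varphi_+.
\]
Since $\cE^{-1/2}(H'\varphi_++\psi)=G^n\cE^{-1/2}\psi$, we have
\begin{equation}
\|\cE^{1/2}\varphi_+\|\lesssim\sqrt\gamma\,|V_X|_X,\qquad\|\cE^{-1/2}(H'\varphi_++\psi)\|\lesssim\varepsilon\sqrt\gamma\,|V_X|_X. \label{solve}
\end{equation}

Functions of $\cE$ do not enlarge the region in which a vector differs from $\Omega_+$. Each factor $H'$ enlarges it by at most $4r|\ln\varepsilon|$ blocks in every direction, because terms that do not touch the region give zero. So $\varphi_+$ agrees with $\Omega_+$ outside the interior of a square $Y$ of side $\lesssim r\ln^2\varepsilon$. Using the restrictions of the vectors to $Y$, define
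\[
S_X=\sum_\pm\big(\ket{\varphi_\pm}\bra{\Omega_\pm}-\mathrm{h.c.}\big),\qquad A_X=V_X+[H',S_X].
\]
Both live on a square $Y'$ of side at most $r'$, where $4r\le r'\lesssim r\ln^2\varepsilon$. By (\ref{solve}), $|S_X|'_Y\lesssim|V_X|_X$, and hence $|A_X|_{Y'}\lesssim r'^2|V_X|_X$. The vector $A_X\Omega_+=H'\varphi_++\psi$ is orthogonal to $\Omega_\pm$. By (\ref{solve}) and the symmetry $F$, the difference between $A_X$ and $P_{Y'}^\perp A_XP_{Y'}^\perp$ therefore has norm $|\cdot|_{Y'}\lesssim\varepsilon|V_X|_X$.

Let $S=\sum S_X$, so that $\|S\|'_{r',2}\lesssim r'^2\varepsilon$. We expand $e^{-S}(H_0+V)e^S$ and take $H'+\sum P_{Y'}^\perp A_XP_{Y'}^\perp$ as the new $H_0$. Its norm at scale $r'$ exceeds the old norm by $\lesssim r'^4\varepsilon$. By (\ref{rel}), its lower bound changes by $\lesssim r'^4\varepsilon\,\cE$. The new $V$ consists of the differences just estimated, the conjugate of the terms set aside, and the commutators of order at least one with $V'$ and at least two with $H'$. By (\ref{ad}) its norm at scale $r'$ is $\lesssim r'^8\varepsilon^2$. This is at most $\varepsilon^{3/2}$ provided that $r'^8\varepsilon^{1/2}$ is small.

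We iterate with $\varepsilon_j=\varepsilon^{(3/2)^j}$, starting from $r=b$. The scales satisfy $\ln r_{j+1}\lesssim(j+1)^2\ln|\ln\varepsilon|$. For small $\varepsilon_0$ the proviso therefore holds at every step, and the total change of $H_0$ is small enough to preserve the starting assumptions. We stop when the next scale would exceed $M/2$. At fixed $\varepsilon$ the number of steps is then at least of order $\sqrt{\ln M}$, so $\varepsilon_j=O(M^{-\infty})$. Summing the last $V$ over the $M^2$ blocks gives (\ref{normal}). For $\cU=\prod_je^{S_j}$ we have $\|[\cU,O]\|\le\sum_j\|[S_j,O]\|\le2|X|\,\|O\|\sum_j\varepsilon_j^{1/2}$, which completes the proof. $\square$

In summary, we have proved that the Haldane-Hubbard model with an Ising exchange of any positive strength has an insulating phase with $C=1$ and spontaneous N\'eel order. In the regime (\ref{range}) the theorem establishes, in the thermodynamic limit, three features that Ref.~\cite{Vanhala} inferred numerically for the isotropic model. The phase lies next to the Mott insulator, it is connected to a state in which a single spin component fills a Haldane band, and it persists to arbitrarily strong coupling. The bounds on its gap and on its width in $\Delta_{AB}$ do not depend on $U$. Restoring units, the Chern number changes from 0 to 1 at
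\begin{equation}
\Delta_{AB}=\frac U2+\frac{3J}4-3\sqrt3\,t'+O\Big(\frac{t^2}{t'}\ln^{14}\frac{t'}t\Big).
\end{equation}
This complements the exclusion of $C=1$ at weak coupling \cite{Giuliani}.

Some anisotropy is necessary for the theorem as stated. At $J=0$ an isolated pair of half-filled states would consist of spin singlets, in which $\langle m_i\rangle=0$. The isotropic phase should instead have Goldstone modes, and proving that it exists remains open. We have also not estimated $t_0$, reached the ratio $t'=0.2t$ of the numerical studies, or determined the order of the transition.

\end{document}
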